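# Canonical Decompositions and Thurston's Triangulation Conjecture in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston's triangulation conjecture was recently proved by Ge, who showed that the canonical polyhedral decomposition of a hyperbolic 3-manifold can always be subdivided into nondegenerate tetrahedra. We prove that this subdivision theorem fails in every higher dimension. First, we glue three prisms into an orientable hyperbolic 4-manifold of minimal volume, with connected totally geodesic boundary, whose Kojima decomposition has no geometric subdivision. Then, for every $n\ge5$, we construct infinitely many cusped hyperbolic $n$-manifolds whose canonical Epstein–Penner decomposition has none.

## 1. Introduction

Thurston's triangulation conjecture asserts that a cusped hyperbolic 3-manifold can be cut into ideal hyperbolic tetrahedra, and that one with totally geodesic boundary can be cut into partially truncated tetrahedra. Its origin is the canonical decomposition into convex polyhedra, due to Epstein–Penner [3] in the cusped case and to Kojima [13] in the presence of boundary (see also [6]). It was at first believed that these polyhedra can always be subdivided. The difficulty, recognized later, is that the subdivisions must agree on paired faces; see [7] for this history.

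Luo–Schleimer–Tillmann [16] obtained geometric triangulations in every dimension after passing to a finite cover. Feng–Ge [4] proved that a given ideal triangulation of a 3-manifold is geometric exactly when the extended combinatorial Ricci flow converges to a nondegenerate metric, and Feng–Lin–Wu [5] found the sharp edge valence that guarantees geometricity. The conjecture itself was settled by Ge [8]. He proved that any finite system of convex 3-dimensional polyhedra, with faces paired by affine or projective maps, can be triangulated compatibly without new vertices. So the original belief is correct in dimension three.

Canonical decompositions exist in all dimensions, which leads to the following question. A *geometric subdivision* means a face-to-face triangulation of the cells by nondegenerate simplices, using no new vertices.

**Question 1.** *Does the canonical decomposition of a finite-volume hyperbolic $n$-manifold always have a geometric subdivision?*

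We show that the answer is negative as soon as $n=4$.

**Theorem 1.1.** *There is an orientable hyperbolic 4-manifold $M$ of volume $4\pi^2/3$, with connected totally geodesic boundary, whose canonical decomposition consists of three tetrahedral prisms and has no geometric subdivision.*

By the Gauss–Bonnet formula this volume is the smallest possible. The boundary of $M$ is noncompact and runs into every cusp, so Kojima's construction involves no choice of horoballs or relative weights. From dimension five on, the failure also occurs without boundary.

**Theorem 1.2.** *Let $n\ge5$.*

1. *There are infinitely many orientable cusped hyperbolic $n$-manifolds of finite volume whose canonical Epstein–Penner decomposition has no geometric subdivision.*
2. *There is an orientable finite-volume hyperbolic $n$-manifold with nonempty totally geodesic boundary whose Kojima decomposition has no geometric subdivision.*

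The case $n=2$ is trivial, so together with Ge's theorem we obtain the answer to Question 1 in every dimension.

**Corollary 1.3.** *The canonical decompositions of all finite-volume hyperbolic $n$-manifolds with cusps or totally geodesic boundary have geometric subdivisions if and only if $n\le3$.*

**Remark 1.1.** These results concern subdivisions of the canonical decomposition. We do not decide whether our manifolds have some other geometric triangulation. That weaker form of the conjecture remains open for $n\ge4$.

The proofs start from Schönhardt's observation [18] that the diagonals on the three squares of a triangulated prism cannot run cyclically. We arrange that the canonical decomposition contains a product $Z\times I$, where the edges of the 2-complex $Z$ cannot be oriented without creating a cyclic triangle. For Theorem 1.1, $Z$ comes from the figure-eight sister manifold. The building block is the rectified 5-cell of Kolpakov–Slavich [15], and the gluing is a variant of the one used by Slavich [20] to show that the figure-eight knot complement bounds geometrically. For Theorem 1.2(1), $Z$ comes from the flat Hantzsche–Wendt manifold. We expose the prisms by making one horoball small, an idea of Guéritaud–Schleimer [10], and use subgroup separability to make this happen for the canonical decoration.

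The paper is organized as follows. In Section 2 we study canonical cells and prisms. In Section 3 we describe the two complexes $Z$. In Section 4 we prove Theorem 1.1, and in Section 5 we prove Theorem 1.2.

## 2. The geometry of canonical cells and prisms

### 2.1. Canonical decompositions

We use the hyperboloid model $\mathbb H^n\subset\mathbb R^{n,1}$. Write a finite-volume hyperbolic manifold as $\widetilde M/\Gamma$, where $\widetilde M\subset\mathbb H^n$ is bounded by a possibly empty family of disjoint hyperplanes. Let $V\subset\mathbb R^{n,1}$ be the $\Gamma$-invariant set consisting of

- the outward normals of the boundary hyperplanes, all of the same length;
- one future light vector $w$ for each lift of a cusp of maximal rank, representing the horosphere $\langle\,\cdot\,,w\rangle=-1$.

If the boundary is empty, the light vectors are normalized so that all cusp cross-sections have equal volume. Otherwise the horoballs are taken sufficiently small. The *canonical decomposition* is obtained by projecting the faces of the closed convex hull of $V$ radially and truncating along the boundary [3, 6, 13]. We call these faces, of any dimension, *cells*. We need only the following consequence of the definition.

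$(\ast)$ *If $x$ is future timelike and $-\langle x,\cdot\rangle$ attains a positive minimum on $V$ exactly on the finite set $S$, then the convex hull of $S$ is a cell.*

A geometric subdivision is a $\Gamma$-invariant choice of triangulations of all cells, using only their vertices and compatible with passing to faces.

### 2.2. Prisms and branchings

Put $I=[-1,1]$. A *branching* of a triangulated complex is an orientation of its edges such that no triangle is cyclically oriented.

**Lemma 2.1.** *Let $H<\Gamma$ act on a 2-complex $Z$ which is a union of triangles. Suppose that the prisms of $Z\times I$ are cells, and that each $h\in H$ acts on them as $h\times\mathrm{id}$. If a geometric subdivision exists, then $Z$ has an $H$-invariant branching.*

*Proof.* The subdivision selects a diagonal in each square $ij\times I$. Orient the edge as $i\to j$ if this diagonal joins $(i,-1)$ to $(j,1)$. These orientations are $H$-invariant. For a triangle $t$, the tetrahedron of $t\times I$ containing $t\times\{-1\}$ has a fourth vertex $(j,1)$. Both edges of $t$ at $j$ then point to $j$, so $t$ is not cyclic. ∎

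### 2.3. The hyperbolic tetrahedral prism

Let $L_0$ be the lattice with basis $v_i$, $i\in\mathbb Z/4$, where
$$\langle v_i,v_i\rangle=0,\qquad \langle v_i,v_j\rangle=-1\quad(i\ne j).$$
It has signature $(3,1)$, and the $v_i$, taken to be future vectors, are the vertices of a regular ideal tetrahedron $\Delta$. For $n\ge4$ form the orthogonal sum
$$L=L_0\oplus\mathbb Ze\oplus L_1,\qquad \langle e,e\rangle=2,$$
where $L_1$ is a positive definite integral lattice of rank $n-4$. Put
$$x=v_0+v_1+v_2+v_3,\qquad \Pi=\operatorname{conv}\{2v_i\pm e\}\cong\Delta\times I .$$
Then $\langle x,x\rangle=-12$ and $\langle x,v_i\rangle=-3$.

**Lemma 2.2.** *Let $r\in e+2L$ satisfy $\langle r,r\rangle=2$ and $r\ne\pm e$. Then $r^\perp$ is disjoint from the subspace $\mathbb H^3\subset L_0\otimes\mathbb R$. If the sign of $r$ is chosen so that $\langle x,r\rangle<0$, then $-\langle x,r\rangle\ge6$, with equality exactly at the eight vertices of $\Pi$.*

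*Proof.* Write $r=2y+ke+2z$ with $y\in L_0$, $z\in L_1$ and $k$ odd. Then
$$4\langle y,y\rangle+2k^2+4\langle z,z\rangle=2 .$$
So $\langle y,y\rangle\le0$, and $y\ne0$ because $r\ne\pm e$. Such a vector $y$ is orthogonal to no timelike vector, which proves the first assertion.

With the chosen sign, $y$ is a future vector and the four integers $-\langle y,v_i\rangle$ are nonnegative. If none vanishes, their sum is at least $4$. If one vanishes, then $y=mv_i$ for a positive integer $m$, and the sum is $3m$. Hence $-\langle x,r\rangle=-2\langle x,y\rangle\ge6$. Equality means $y=v_i$, which forces $k=\pm1$ and $z=0$. ∎

Now let $n=4$. Let $T\subset\mathbb H^4$ be the radial projection of $\Pi$, truncated along the polar hyperplanes of its eight vertices. We call the facets coming from $\Pi$ *lateral*. They are orthogonal to the truncation facets that they meet. The symmetries $S_4\times\{\pm1\}$ of $\Delta\times I$ act on $T$ by isometries.

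**Lemma 2.3.** *The polytope $T$ has volume $4\pi^2/9$. Its ideal vertices are the midpoints of the edges of $\Pi$, and adjacent lateral facets meet at angle $\pi/3$. The reflections in the lateral facets preserve $L$ and $e+2L$.*

*Proof.* The hyperplane $e^\perp$ cuts $T$ into two congruent halves. The half $\langle\,\cdot\,,e\rangle\ge0$ is the truncation of the simplex with vertices $2v_0+e,\dots,2v_3+e,-e$. The Gram matrix of these five vectors is $4\,\mathrm{Id}-2J$, where $J$ has all entries $1$. So the simplex is regular, and its edges touch the sphere at infinity at their midpoints. Its truncation is the ideal rectified 5-cell, of volume $2\pi^2/9$ [15]. The inverse Gram matrix has diagonal entries $1/6$ and other entries $-1/12$, so the dihedral angle is $\pi/3$.

The reflection in the side facet opposite $v_i$ sends $v_i$ to $x-2v_i$ and fixes $e$ and the other $v_j$. The two end facets have normals $u=x\pm3e$, with $\langle u,u\rangle=6$ and $\langle u,L\rangle\subset3\mathbb Z$. Their reflections are therefore integral, and they send $e$ to $-5e\mp2x$. ∎

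## 3. Two complexes without branchings

### 3.1. The figure-eight sister

Let $F_f$ be the face of $\Delta$ opposite $f\in\mathbb Z/4$, and let $\sigma_f$ be the transposition $(f+2\ \ f+3)$. Take two copies $A,B$ of $\Delta$, and glue the face $F_f$ of $A$ to the face $F_f$ of $B$ by $\sigma_f$. Call the result $N$. The oriented edges are identified in two cycles:
$$\begin{aligned}
X&:\ 01_A\to10_B\to20_A\to23_B\to32_A\to02_B\to01_A,\\
Y&:\ 12_A\to21_B\to31_A\to30_B\to03_A\to13_B\to12_A.
\end{aligned}\tag{3.1}$$
The first cycle crosses the faces $2,3,1,0,1,3$ in turn, and the second is obtained by adding $1$ to all labels. Both have length six and the $\sigma_f$ are odd, so $N$ is an orientable cusped hyperbolic 3-manifold. It is the figure-eight sister. The next fact is familiar in the theory of branched spines [1].

**Lemma 3.1.** *The triangulation of $N$ has no branching.*

*Proof.* If $X$ and $Y$ are both oriented as in (3.1), or are both reversed, the face $012$ of $A$ is cyclic. If exactly one is reversed, the face $123$ of $A$ is cyclic. ∎

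### 3.2. The Hantzsche–Wendt group

Let $D_3\subset\mathbb Z^3$ be the lattice of vectors with even coordinate sum. Let $Z$ be the complex of equilateral triangles of side $\sqrt2$ with vertices in $D_3$. For $P\in D_3$ put
$$D(P)=\mathrm{Id},\quad \operatorname{diag}(1,-1,-1),\quad \operatorname{diag}(-1,1,-1),\quad \operatorname{diag}(-1,-1,1)$$
according as $P\equiv(0,0,0),(1,1,0),(0,1,1),(1,0,1)\pmod 2$, and define
$$g_P(z)=P+D(P)z .$$
Then $g_Pg_Q=g_{P+D(P)Q}$. So these isometries form a group $\Phi$, which acts simply transitively on $D_3$ and preserves orientation. If $D(P)\ne\mathrm{Id}$, then $g_P^2$ is a translation with one coordinate equal to twice an odd number. Hence $\Phi$ is torsion-free. It is the Hantzsche–Wendt group [11]. The following lemma is a finite form of the well-known fact that $\Phi$ is not left-orderable.

**Lemma 3.2.** *The complex $Z$ has no $\Phi$-invariant branching.*

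*Proof.* Take an invariant orientation, and let $S$ be the set of neighbours $P$ of $0$ with $0\to P$. Applying $g_P^{-1}$ shows that exactly one of $P$ and $-D(P)P$ lies in $S$. Hence there are maps $a,b,c:\{\pm1\}\to\{\pm1\}$ with
$$S=\{(a(s),s,0),\ (0,-b(s),s),\ (-s,0,-c(s)) : s=\pm1\}.$$
For signs $\varepsilon,\delta,\eta$, consider the triangle with vertices $0$, $P=(\varepsilon,\delta,0)$ and $Q=(0,\delta,\eta)$. Since $g_P^{-1}(Q)=(-\varepsilon,0,-\eta)$, we have
$$0\to P\iff\varepsilon=a(\delta),\qquad P\to Q\iff\eta=c(\varepsilon),\qquad Q\to0\iff\delta=b(\eta).$$
A fixed point of $b\circ c\circ a$ therefore gives a cyclic triangle. A fixed point of $(-b)\circ(-c)\circ(-a)$ gives a triangle which is cyclic in the other direction.

If the first composition has no fixed point, it is $-\mathrm{id}$. Then $a,b,c$ are bijections, so each is $\pm\mathrm{id}$, and the second composition is the identity. ∎

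## 4. A hyperbolic 4-manifold glued from three prisms

### 4.1. The gluing

Take three copies $A\times I$, $B\times I$, $C\times I$ of the truncated prism $T$, and write $A^\pm=A\times\{\pm1\}$, and similarly for $B$ and $C$. Define permutations of $\mathbb Z/4$ by
$$\varphi(j)=1-j,\qquad \gamma_0=(0\,1\,2),\quad \gamma_1=\gamma_0^{-1},\quad \gamma_2=(2\,3\,0),\quad \gamma_3=\gamma_2^{-1}.$$
Products are composed from right to left. Put $\tau_f=(f+1\ \ f+2)$. A direct check gives
$$\varphi\,\sigma_{1-f}\,\varphi=\tau_f,\qquad \gamma_f=\varphi\,\sigma_f\tau_f. \tag{4.1}$$
Pair the eighteen lateral facets as follows.

1. Glue $F_f\times I$ in $A\times I$ to $F_f\times I$ in $B\times I$ by $\sigma_f\times\mathrm{id}$.
2. Glue $F_f\times I$ in $C\times I$ to $F_{1-f}\times I$ in $C\times I$ by $\gamma_f\times(-\mathrm{id})$.
3. Glue $B^-$ to $A^+$, $B^+$ to $C^-$, and $C^+$ to $A^-$, each by $\varphi\times(-\mathrm{id})$.

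Call the quotient $M$.

**Proposition 4.1.** *The space $M$ is a complete orientable hyperbolic 4-manifold of volume $4\pi^2/3$ with connected totally geodesic boundary.*

*Proof.* By Lemma 2.3, three lateral facets of $T$ meet only at infinity, and two meet at angle $\pi/3$. So $M$ is a hyperbolic manifold with totally geodesic boundary provided that every cycle of 2-faces of the prisms has length six and trivial return map.

The squares of $A\times I$ and $B\times I$ form the two cycles (3.1). The squares of $C\times I$ form the single cycle
$$01\xrightarrow{\gamma_2}21\xrightarrow{\gamma_0}02\xrightarrow{\gamma_3}30\xrightarrow{\gamma_1}32\xrightarrow{\gamma_1}31\xrightarrow{\gamma_2}01,$$
along which the factor $I$ is reversed six times. These three cycles have the required properties.

The cycle of the triangle $F_f$ of $A^-$ is
$$A^-\xrightarrow{\sigma_f}B^-\xrightarrow{\varphi}A^+\xrightarrow{\sigma_{1-f}}B^+\xrightarrow{\varphi}C^-\xrightarrow{\gamma_f}C^+\xrightarrow{\varphi}A^- .$$
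By (4.1), its return map is $\varphi\gamma_f\tau_f\sigma_f=\mathrm{id}$. The four values of $f$ account for all 24 triangles.

Every gluing map is the restriction of a symmetry of $\Pi$. So it matches the horospheres defined by the midpoints of the edges of $\Pi$, and $M$ is complete. Since $\sigma_f$ is odd while $\gamma_f$ and $\varphi$ are even, all these symmetries reverse orientation, and $M$ is orientable. The volume follows from Lemma 2.3.

The boundary components correspond to the classes of vertices of the prisms. Rule 1 identifies all vertices of $A^-$ and $B^-$, and all vertices of $A^+$ and $B^+$. Rule 3 joins these two classes to each other and to the vertices of $C^\pm$. ∎

As a check, there are 3 prisms, 9 classes of facets and 7 classes of 2-faces. This gives $\chi(M)=1$, in agreement with the Gauss–Bonnet formula.

### 4.2. Proof of Theorem 1.1

Because the gluing maps are symmetries of $T$, adjacent tiles of $\widetilde M$ are mirror images. Thus $\widetilde M$ is the union of the translates of $T$ under the group $W$ generated by the reflections in its lateral facets. Every cusp meets the boundary, so $V$ is the $W$-orbit of the vertex set of $\Pi$.

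By Lemma 2.3, every $r\in V$ lies in $e+2L$ and satisfies $\langle r,r\rangle=2$. Since $x$ projects to an interior point of $\widetilde M$, we have $\langle x,r\rangle<0$, and in particular $r\ne\pm e$. Lemma 2.2 and $(\ast)$ show that $\Pi$ is a cell, and hence so are all its $W$-translates. Therefore the three prisms form the canonical decomposition of $M$.

By rule 1, the prisms $A\times I$ and $B\times I$ are glued along their sides to form $N\times I$. A geometric subdivision would give a branching of $N$ by Lemma 2.1, contradicting Lemma 3.1. ∎

## 5. Manifolds of dimension at least five

### 5.1. Subgroups of arithmetic lattices

Let $G$ be a finite-index subgroup of the group $O^+(L)$ of time-preserving isometries of an integral lattice $L$ of signature $(n,1)$. We use three known results.

**(S)** (Bergeron–Haglund–Wise [2]) Every geometrically finite subgroup of $G$ is separable, that is, an intersection of finite-index subgroups.

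**(C)** (Martínez-Pedroza [17]) Let $Q<G$ be geometrically finite, and let $P$ be a maximal parabolic subgroup with $Q\cap P=1$. There is a finite subset of $P\setminus\{1\}$ such that, for every subgroup $P'<P$ avoiding it, $\langle Q,P'\rangle$ is geometrically finite and is the free product $Q*P'$. This is stated in [17] for relatively quasiconvex subgroups, which here are the geometrically finite ones [12].

**(G)** A group of finite cohomological dimension which is good in the sense of Serre has torsion-free profinite completion [19]. Finitely generated virtually abelian groups are good [19], and so are groups commensurable with Bianchi groups [9].

The next lemma follows an argument of Kolpakov–Reid–Slavich [14].

**Lemma 5.1.** *Let $H<G$ be geometrically finite, torsion-free, good and orientation-preserving. Then $H$ lies in a torsion-free, orientation-preserving subgroup of finite index in $G$.*

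*Proof.* By (S), applied to the finite-index subgroups of $H$, the closure $\overline H$ of $H$ in the profinite completion $\widehat G$ is isomorphic to $\widehat H$. It is torsion-free by (G).

The group $G$ is residually finite and has finitely many conjugacy classes of nontrivial elements of finite order. Their $\widehat G$-conjugates form a compact set disjoint from $\overline H$. Since $\overline H$ is the intersection of the open subgroups containing it, one such subgroup misses this compact set. Intersect it with the orientation-preserving subgroup of $G$. ∎

### 5.2. Proof of Theorem 1.2(1)

**Step 1: the lattice.** Let
$$\Lambda=D_3\oplus\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_{n-4},\qquad |e_k|^2=2 .$$
In this subsection $L$ is the orthogonal sum of $\Lambda$ and $\mathbb Zp+\mathbb Zq$, where $p,q$ are future light vectors with $\langle p,q\rangle=-1$. Put $G=O^+(L)$. For $z\in\Lambda\otimes\mathbb R$ define
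$$w_z=q+z+\tfrac12|z|^2p,\qquad\text{so that}\qquad \langle w_z,w_{z'}\rangle=-\tfrac12|z-z'|^2 .$$
Since $\Lambda$ is even, $L$ is spanned by $p$ and the $w_z$ with $z\in\Lambda$. So every affine isometry $g$ of $\Lambda$ defines an element of $G$, which fixes $p$ and sends $w_z$ to $w_{g(z)}$. In this way $\Phi<G$, acting trivially on the $e_k$.

Let $\mathcal N$ be the set of primitive future light vectors of $L$. For a triangle $t$ of the complex $Z$ of Section 3.2, let
$$S_t=\{w_z,\ w_{z+e_1}: z\text{ a vertex of }t\}.$$
The difference $w_{z+e_1}-w_z=e_1+p$ does not depend on $z\in D_3$. Thus $S_t$ is the vertex set of an affine prism $t\times I$, and $\Phi$ acts on these prisms as in Lemma 2.1. Let $c_t$ be the centroid of $t$, and put
$$m=c_t+\tfrac12e_1,\qquad x_t=w_m+p .$$
The vector $x_t$ is future timelike. We claim that
$$-\langle x_t,p\rangle=1,\qquad -\langle x_t,w\rangle\ge\tfrac{19}{12}\quad(w\in\mathcal N\setminus\{p\}),\tag{5.1}$$
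with equality exactly for $w\in S_t$.

Indeed, such a $w$ equals $kw_z$ for an integer $k\ge1$ and some $z\in\frac1k\Lambda$, and
$$-\langle x_t,w\rangle=k\left(1+\tfrac12|z-m|^2\right).$$
This is at least $2$ if $k\ge2$. For $k=1$, note that the vertices $z_1,z_2,z_3$ of $t$ satisfy $|z_i-c_t|^2=2/3$. Any other $y\in D_3$ satisfies
$$3|y-c_t|^2+2=\sum_i|y-z_i|^2\ge6 ,$$
so $|y-c_t|^2\ge4/3$. Hence the minimum of $|z-m|^2$ on $\Lambda$ is $\frac23+\frac12=\frac76$, attained exactly at the six points $z_i$, $z_i+e_1$. This proves (5.1).

**Step 2: a free product.** By Lemma 5.1, choose a torsion-free, orientation-preserving subgroup $\Gamma_0<G$ of finite index containing $\Phi$. Let $\rho\in G$ be the reflection of $\Lambda$ exchanging $0$ and $e_1$, and put $Q=\Phi\times\langle\rho\rangle$. This group is parabolic, hence geometrically finite, and none of its nontrivial elements fixes $w_0$.

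Write $G_w$ for the stabilizer of $w$. By (C) and residual finiteness, there is a finite-index subgroup $P'<G_{w_0}$, contained in the normal core of $\Gamma_0$, such that
$$K=\langle Q,P'\rangle=Q*P'$$
is geometrically finite.

Suppose that $w\in\mathcal N$ and that $K_w$ has finite index in $G_w$. Then $K_w$ is virtually $\mathbb Z^{n-1}$, so by the Kurosh subgroup theorem it is conjugate in $K$ into $Q$ or $P'$. Since $Q$ is virtually $\mathbb Z^3$ and $n-1\ge4$, it is conjugate into $P'$, and $w\in Kw_0$. Distinct conjugates of a free factor intersect trivially, so the same argument gives $K_{w_0}=P'$. Thus
$$K_{w_0}=P',\qquad [G_w:K_w]=\infty\quad\text{for }w\in\mathcal N\setminus Kw_0 .\tag{5.2}$$
In particular $p\notin Kw_0$, because $K_p$ contains $Q$ and so is not conjugate in $K$ to $P'$.

**Step 3: the cusp volumes.** For a finite-index subgroup $\Gamma<G$ and $w\in\mathcal N$, define $\mu_\Gamma(w)>0$ by
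$$\mu_\Gamma(w)^{n-1}=\operatorname{vol}\bigl(\{y\in\mathbb H^n:\langle y,w\rangle=-1\}/\Gamma_w\bigr).$$
Multiplying $w$ by $\lambda$ divides this volume by $\lambda^{n-1}$. So the canonical decoration is
$$V=\{\mu_\Gamma(w)\,w : w\in\mathcal N\}.$$
Passing to a subgroup can only increase $\mu_\Gamma(w)$. Since $G$ has finitely many cusps, there is $\mu_0>0$ with $\mu_\Gamma(w)\ge\mu_0$ for all $\Gamma$ and $w$. Let $\mu$ be the value of $\mu_\Gamma(w_0)$ when $\Gamma_{w_0}=P'$.

Choose representatives $t$ of the finitely many $\Phi$-orbits of triangles of $Z$. Let $E$ be the set of $w\in\mathcal N$ such that $-\mu_0\langle x_t,w\rangle\le2\mu$ for at least one of them. It is finite, because each $x_t$ is timelike.

By (S) and (5.2), there is a finite-index subgroup $\Gamma_1<G$ containing $K$ such that
$$(\Gamma_1)_{w_0}=P',\qquad \mu_{\Gamma_1}(w)\ge2\mu\quad\text{for }w\in E\setminus Kw_0 .$$
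Indeed, for the first condition we exclude from $\Gamma_1$ representatives of the nontrivial cosets of $P'$ in $G_{w_0}$. For the second we take sufficiently many $g_i\in G_w$ in distinct cosets of $K_w$, and exclude the elements $g_i^{-1}g_j$ with $i\ne j$. These are finitely many elements outside $K$.

Put $\Gamma=\Gamma_0\cap\Gamma_1$. It is torsion-free, preserves orientation and contains $\Phi$. Its stabilizers of $w_0$ and $w_{e_1}=\rho w_0$ are $P'$ and $\rho P'\rho$. Hence $\mu_\Gamma=\mu$ on every $S_t$, and $\mu_\Gamma\ge\mu$ on $Kw_0$.

**Step 4: the prisms are cells.** Fix one of the chosen triangles $t$, and evaluate $-\langle x_t,\cdot\rangle$ at $\mu_\Gamma(w)w$. By (5.1) and Step 3, the value is

- equal to $\frac{19}{12}\mu$ if $w\in S_t$;
- greater than $\frac{19}{12}\mu$ if $w\in Kw_0\setminus S_t$;
- at least $2\mu$ if $w\in E\setminus Kw_0$ or $w\notin E$.

By $(\ast)$ and $\Phi$-invariance, every prism of $Z\times I$ is a cell of the canonical decomposition of $\mathbb H^n/\Gamma$. Lemmas 2.1 and 3.2 show that there is no geometric subdivision.

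Finally, $\Gamma_1$ may be replaced by any of its finite-index subgroups containing $K$. Since $K$ is separable and has infinite index, we obtain examples of unbounded volume. ∎

### 5.3. Proof of Theorem 1.2(2)

Return to the lattice $L=L_0\oplus\mathbb Ze\oplus L_1$ of Section 2.3, and put
$$R=\{r\in e+2L:\ \langle r,r\rangle=2,\ r\notin\pm e+4L\},\qquad G=\{g\in O^+(L): ge\in e+4L\}.$$
The group $G$ has finite index in $O^+(L)$ and preserves $R$. Since $\langle e,L\rangle=2\mathbb Z$, any $r,r'\in R$ satisfy $\langle r,r'\rangle\equiv2\pmod4$, and so $|\langle r,r'\rangle|\ge2$. The hyperplanes $r^\perp$ therefore form a disjoint, locally finite family. By Lemma 2.2 they miss $\mathbb H^3\subset L_0\otimes\mathbb R$. Let $\Omega$ be the closure of the complementary component containing this $\mathbb H^3$.

Let $H$ be the holonomy group of $N$. It has finite index in the symmetry group of the tessellation of $\mathbb H^3$ by copies of $\Delta$. That group preserves $L_0$, by the formula for the side reflections in Lemma 2.3, and is commensurable with $\mathrm{PSL}_2(\mathbb Z[e^{2\pi i/3}])$. Extend $H$ by the identity on $\mathbb Ze\oplus L_1$. Then $H<G$, and $H$ preserves $\Omega$.

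By (G) and Lemma 5.1, $H$ lies in a torsion-free, orientation-preserving subgroup $\Gamma_0<G$ of finite index. Let $\Gamma$ be the stabilizer of $\Omega$ in $\Gamma_0$. Then $\Omega/\Gamma$ is an orientable hyperbolic manifold with totally geodesic boundary. Its interior embeds in $\mathbb H^n/\Gamma_0$, so its volume is finite.

The eight vectors $2v_i\pm e$ belong to $R$. By Lemma 2.2 their hyperplanes are exactly those nearest to the point determined by $x$, so they bound $\Omega$. When the horoballs are sufficiently small, $-\langle x,\cdot\rangle$ exceeds $6$ on all light vectors of $V$. By $(\ast)$, $\Pi$ and its $H$-translates are cells. Lemmas 2.1 and 3.1 show that there is no geometric subdivision. ∎

### 5.4. Some comments

Ge's proof [8] compares the number of vertex heights on the cells, modulo affine functions, with the number of matching conditions on the faces. In dimension three, Euler's formula makes the first number larger unless all cells are tetrahedra. For the manifold $M$ of Theorem 1.1 there are $9$ such heights and $12$ conditions. Our results show that no other subdivision argument can replace this count.

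The combinatorial obstruction already occurs in a closed flat manifold. The complex $Z$ divides $\mathbb R^3/\Phi$ into two tetrahedra and one octahedron. By Lemma 3.2 and the proof of Lemma 2.1, the resulting decomposition of $(\mathbb R^3/\Phi)\times S^1$ into three convex prisms cannot be triangulated without new vertices.

Our construction does not cover cusped 4-manifolds without boundary, manifolds with a single cusp, or manifolds with compact boundary. In Theorem 1.2(1), a decoration other than the canonical one may give a decomposition that can be subdivided. The manifold $M$ has no such freedom and only three cells, which makes it a natural test case for the remaining problem.

**Question 2.** *Does the manifold $M$ of Theorem 1.1 have any geometric triangulation by truncated simplices?*
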